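\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\lam}{\lambda}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Non-uniqueness for Predator-Prey Systems]{Coexistence States of Diffusive Lotka-Volterra Predator-Prey Systems: Non-uniqueness and Oscillation}
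\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove the conjecture that the predator-prey system $-\Delta u=u(\lam-u-bv)$, $-\Delta v=v(\mu+cu-v)$, with constant coefficients and Dirichlet conditions, has at most one positive solution. Let $N\ge2$, $n\ge 2$ and $b>0$. From any bounded smooth domain of $\R^N$ one can delete finitely many balls so that, for suitable $\lam$, $\mu$ and $c$, there are at least $2^n-1$ positive solutions, $n$ of which are asymptotically stable. If $N\ge3$, the domain can instead be taken diffeomorphic to a ball. We also construct positive time-periodic solutions of the parabolic system. All these solutions lie near a semi-trivial state. The normalized predator approaches an $n$-dimensional kernel, and the solvability conditions for its amplitudes approximate any prescribed competition system of $n$ species.
\end{abstract}

\maketitle
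\tableofcontents

\section{Introduction}

The subject of this paper is the Lotka-Volterra predator-prey system
\begin{equation}\label{E}
\begin{cases}
-\Delta u=u(\lam-u-bv) &\text{in }\Omega,\\
-\Delta v=v(\mu+cu-v) &\text{in }\Omega,\\
u=v=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded smooth domain (in particular, it is connected), and $\lam,\mu\in\R$ and $b,c>0$ are constants. Here $u$ is the density of the prey and $v$ is that of the predator. Solutions of \eqref{E} are the steady states of
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+u(\lam-u-bv) &\text{in }\Omega,\\
v_t=\Delta v+v(\mu+cu-v) &\text{in }\Omega,\\
u=v=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
A solution of \eqref{E} with $u>0$ and $v>0$ in $\Omega$ is called a \emph{coexistence state}. If $\lam$ exceeds the first Dirichlet eigenvalue of $\Omega$, then the logistic problem
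\begin{equation}\label{log}
-\Delta\theta=\theta(\lam-\theta)\ \text{ in }\Omega,\qquad \theta=0\ \text{ on }\partial\Omega
\end{equation}
has a unique positive solution $\theta_\Omega$, and $\theta_\Omega\le\lam$ (cf.\ \cite{CC}). The pair $(\theta_\Omega,0)$ is a \emph{semi-trivial} solution of \eqref{E}.

The existence of coexistence states has been understood since the work of Blat and Brown \cite{BB} and Dancer \cite{D1,D2}. Under Neumann conditions, a Lyapunov functional shows that the coexistence state is constant, unique and globally attracting whenever it exists (cf.\ \cite{dMR}). For the Dirichlet problem, L\'opez-G\'omez and Pardo, and then Dancer, L\'opez-G\'omez and Ortega, obtained the following uniqueness result.

\begin{theoremA}[\cite{LP,DLO}]
If $N=1$, then \eqref{E} has at most one coexistence state. If $\Omega$ is a ball, then \eqref{E} has at most one radially symmetric coexistence state.
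\end{theoremA}

It has long been conjectured that \eqref{E} has at most one coexistence state in every dimension. The conjecture, and the related question of whether coexistence states are stable, are recorded in the introduction of Du and Lou \cite{DL}; see also the survey \cite{DS}. Uniqueness and stability are known in restricted ranges of the parameters (see \cite{Y,CC} and the references there). Multiple coexistence states are known for saturating predation terms \cite{DL} and for competing species \cite{D3}. To the best of our knowledge, no example of non-uniqueness or of instability has been given for \eqref{E} itself.

We show here that both uniqueness and stability fail in every dimension $N\ge2$.

\subsection{Main results}

Throughout, $N\ge2$ and $D\subset\R^N$ is an arbitrary bounded smooth domain. A \emph{perforation} of $D$ is a domain obtained by deleting from $D$ finitely many pairwise disjoint closed balls contained in $D$. A steady state of an evolution equation is \emph{hyperbolic} if its linearization has no spectrum on the imaginary axis. Its \emph{index} is then the number of eigenvalues with positive real part, counted with algebraic multiplicity. For coexistence states these notions refer to \eqref{P}. A hyperbolic state of index $0$ is asymptotically stable \cite{H}.

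\begin{theorem}\label{T1}
Let $n\ge2$ and $b>0$. There exist a perforation $\Omega$ of $D$ and constants $\lam>0$, $\mu<0$, $c>0$ such that \eqref{E} has at least $2^n-1$ hyperbolic coexistence states. For each $m=1,\dots,n$, there are $\binom nm$ states of index $m-1$ among them. In particular, $n$ of them are asymptotically stable.
\end{theorem}

Theorem \ref{T1} is a special case of a more general statement. Given an $n\times n$ matrix $M$ with positive entries, consider the competition system
\begin{equation}\label{LV}
\dot y_i=y_i\big(1-(My)_i\big),\qquad i=1,\dots,n.
\end{equation}
We call an equilibrium $y\in[0,\infty)^n$ \emph{saturated} if $(My)_i>1$ whenever $y_i=0$. Such an equilibrium is nonzero.

\begin{theorem}\label{T2}
Let $b>0$, and let $M^0$ be an $n\times n$ matrix with positive entries, $n\ge2$. Suppose that $y^1,\dots,y^L$ are distinct saturated hyperbolic equilibria of \eqref{LV} with $M=M^0$. Then there exist a perforation $\Omega$ of $D$ and constants $\lam>0$, $\mu<0$, $c>0$ such that \eqref{E} has $L$ distinct hyperbolic coexistence states, whose indices are those of $y^1,\dots,y^L$.
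\end{theorem}

The starting point of the proof is an idea which Guo, Li, Wei and Zeng \cite[Section 3.1]{GLWZ} used for two-component Bose-Einstein condensates near a semi-trivial limit. They divide the vanishing component by its own size. The quotient converges to the kernel of a Schr\"odinger operator whose potential is produced by the other component. The unknown size is then found by pairing the linearized equations with that kernel. In \cite{GLWZ} the kernel is a line, and the pairing determines a single amplitude.

We apply this procedure to the predator near $(\theta_\Omega,0)$, after arranging that the limiting kernel is spanned by $n$ nonnegative functions $\phi_1,\dots,\phi_n$ with disjoint supports. The pairing then gives the equilibrium equations of \eqref{LV}, with
\begin{equation}\label{Mintro}
M_{ij}=\frac{\int\phi_i^2\,G\phi_j}{\int\phi_i^2},
\end{equation}
where $G$ is the inverse of the linearized prey operator. Two new points are needed.

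The first is that \eqref{Mintro} is quadratic in $\phi_i$ and linear in $\phi_j$. Thus a colony of predators feels the prey where the square of its profile is concentrated, but depletes the prey where the profile has its mass. These two places can be different. When $N\ge2$, several disjoint colonies can visit the same places, and the matrices \eqref{Mintro} turn out to be dense among all positive matrices.

The second is that such profiles can be realized with constant coefficients. When $c$ is large, a variation of order $1/c$ in $\theta_\Omega$ acts on the predator as a potential of order one, while it hardly affects $G$. We produce this variation with small holes, through the homogenization effect described by Cioranescu and Murat \cite{CM}, in the form proved by Dal Maso and Malusa \cite{DM}.

Two further ideas come from earlier work. Dancer \cite{D3} varied the domain to obtain non-uniqueness for competing species. Pol\'a\v{c}ik \cite{Po} and Dancer and Pol\'a\v{c}ik \cite{DP} designed operators with large kernels in order to embed finite-dimensional dynamics in parabolic equations; there the nonlinearity is chosen freely, whereas here it is fixed.

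Taking for $M^0$ a cyclic matrix of the type studied by May and Leonard \cite{ML}, we also obtain sustained oscillations.

\begin{theorem}\label{T3}
There exist a perforation $\Omega$ of $D$ and constants $\lam,b,c>0$, $\mu<0$ such that \eqref{P} has a non-stationary time-periodic solution with $u>0$ and $v>0$ in $\Omega\times\R$. Such solutions arise from a branch of coexistence states by a Hopf bifurcation in the parameter $b$.
\end{theorem}

If $N\ge3$, then in all three theorems the perforation can be replaced by a smooth subdomain diffeomorphic to $D$, for instance to a ball; see Remark \ref{Rtop}. Our construction requires $c$ to be large, and it does not decide uniqueness on convex domains or on simply connected planar domains. We do not determine the stability of the periodic solutions.

In Section 2 we construct the profiles $\phi_i$. Section 3 realizes them on perforated domains. In Section 4 we study the normalized system and prove Theorems \ref{T1}--\ref{T3}. Two auxiliary lemmas are proved in Appendix A. Functions on subsets of $D$ are always extended by zero, $\|\cdot\|_p$ is the norm of $L^p(D)$, and $f_\pm=\max\{\pm f,0\}$.

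\section{Profiles of the Vanishing Component}

We first fix the limit of the prey. Choose an open ball $\B$ with $\overline\B\subset D$ and a function $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\B$. Let $\varphi_D$ be the first Dirichlet eigenfunction of $D$, normalized by $\max\varphi_D=\frac12$, and set
\begin{equation}\label{theta}
\theta=\zeta+(1-\zeta)\varphi_D,\qquad q=\frac{\Delta\theta}{\theta}+\theta,\qquad A=-\Delta+q,
\end{equation}
where $A$ carries the Dirichlet condition on $\partial D$. Then $0<\theta\le1$ in $D$, with $\theta=1$ exactly where $\zeta=1$. Since $\theta=\varphi_D$ near $\partial D$, we have $q\in C^\infty(\overline D)$.

Because $A\theta=\theta^2>0$, the first eigenvalue of $A$ is positive. Hence $G=A^{-1}$ exists, has a positive kernel $\Gamma(x,x')$, and maps $L^N(D)$ compactly into $C(\overline D)$. On $\B$ we have $A=-\Delta+1$, so on $\B\times\B$ the kernel differs from the fundamental solution of $-\Delta+1$ by a smooth function. In particular, it is continuous off the diagonal there, and it tends to $+\infty$ on the diagonal because $N\ge2$.

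\begin{definition}
A \emph{system of profiles} consists of smooth domains $P_1,\dots,P_n$ with pairwise disjoint closures in $\B$, together with functions $\phi_i\in C^\infty(\overline{P_i})$ such that $\phi_i>0$ in $P_i$ and, near $\partial P_i$, the function $\phi_i$ is a multiple of the first Dirichlet eigenfunction of $P_i$. To such a system we attach the numbers
\begin{equation}\label{Md}
M_{ij}=\frac{\int\phi_i^2\,G\phi_j}{\int\phi_i^2},\qquad d_i=\frac{\int\phi_i^3}{\int\phi_i^2}.
\end{equation}
\end{definition}

\begin{proposition}\label{Pprof}
Let $M^0$ be an $n\times n$ matrix with positive entries, and let $\delta>0$. There exist a system of profiles and a number $d>0$ such that
\begin{equation}\label{approx}
|M_{ij}-M^0_{ij}|<\delta\quad\text{and}\quad |d_i/d-1|<\delta\qquad\text{for all }i,j.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The places where the prey is depleted.} Take distinct points $a_1,\dots,a_n$ on a closed segment $\ell\subset\B$, and let $O_l=B_r(a_l)$. By the properties of $\Gamma$,
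\[
\varepsilon(r):=\max_{i\ne l}\frac{\sup_{O_i\times O_l}\Gamma}{\inf_{O_l\times O_l}\Gamma}\to0\quad\text{as }r\to0 .
\]
Fix $r$ so small that the balls $O_l$ have disjoint closures in $\B$ and $n\,\varepsilon(r)\max_{l,j} M^0_{lj}<\delta$.

Translate $\ell$ by $n$ distinct vectors orthogonal to $\ell$, of length less than $r$, and so short that the translates stay in $\B$. Let $P_1,\dots,P_n$ be thin smooth connected neighborhoods of these translates, with disjoint closures in $\B$. Then every $P_j$ meets every $O_l$.

In $P_i\cap O_i$ choose a closed $(N-1)$-dimensional disc $\Sigma_i$ orthogonal to $e_N$, and write $\langle f\rangle_i$ for the mean of $f$ over $\Sigma_i$. For all $l,j$ choose $0\le g_{lj}\in C_c^\infty(P_j\cap O_l)$ with $\langle Gg_{lj}\rangle_l=1$. Then $\int g_{lj}\le(\inf_{O_l\times O_l}\Gamma)^{-1}$, and so $0\le\langle Gg_{lj}\rangle_i\le\varepsilon(r)$ for $i\neq l$. The functions $g_j=\sum_lM^0_{lj}\,g_{lj}\in C_c^\infty(P_j)$ therefore satisfy
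\begin{equation}\label{gj}
\big|\langle Gg_j\rangle_i-M^0_{ij}\big|<\delta\qquad\text{for all }i,j.
\end{equation}

\emph{Step 2. The places where the prey is felt.} For small $\rho>0$ put
\[
S_i=\{x+\xi e_N:\ x\in\Sigma_i,\ |\xi|<\rho\}\subset P_i,\qquad \psi_i=g_i+\rho^{-3/4}\mathbf 1_{S_i}.
\]
We claim that
\begin{equation}\label{slab}
\|G\mathbf 1_{S_i}\|_\infty\le C\rho .
\end{equation}
Let $w_0\in H_0^1(D)$ solve $-\Delta w_0=\mathbf 1_{S_i}$, and let $\xi_i$ be the value of $x_N$ on $\Sigma_i$. The function
\[
x\mapsto\frac12\int_{\xi_i-\rho}^{\xi_i+\rho}\big(\operatorname{diam}D-|x_N-\xi|\big)\,d\xi
\]
is a nonnegative supersolution of this problem. Hence $0\le w_0\le\rho\operatorname{diam}D$. Since $G\mathbf 1_{S_i}=w_0-G(qw_0)$, the claim follows.

Now let $\rho\to0$. By \eqref{slab}, $G\psi_j\to Gg_j$ uniformly. Since $\rho^{-3/2}|S_i|\to\infty$ and $g_i$ is bounded, the probability measures $\psi_i^2\,dx/\int\psi_i^2$ converge weakly to the normalized surface measure of $\Sigma_i$. Thus
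\[
\frac{\int\psi_i^2\,G\psi_j}{\int\psi_i^2}\to\langle Gg_j\rangle_i,\qquad \rho^{3/4}\,\frac{\int\psi_i^3}{\int\psi_i^2}\to1 .
\]
In view of \eqref{gj}, we can fix $\rho$ so that \eqref{approx} holds with $\psi_i$ in place of $\phi_i$ and with $d=\rho^{-3/4}$.

\emph{Step 3. Smoothing.} The quantities \eqref{Md} depend continuously on the nonzero functions $\phi_i\in L^{2N}(D)$. Approximate $\psi_i$ in $L^{2N}$ by a nonnegative function in $C_c^\infty(P_i)$, and add a small positive multiple of the first Dirichlet eigenfunction of $P_i$. This gives the required $\phi_i$.
\end{proof}

\section{Construction of the Domains}

In this section we fix a system of profiles and put $P=\bigcup_iP_i$. The function $\Delta\phi_i/\phi_i$ is smooth in $P_i$ and constant near $\partial P_i$. Hence there is $V\in C_c^\infty(\B)$ with $V=\Delta\phi_i/\phi_i$ in each $P_i$. The Dirichlet operator
\[
B=-\Delta+V\quad\text{in }L^2(P)
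\]
has the positive solution $\phi_i$ on each component $P_i$. Therefore $B\ge0$ and $\ker B=\operatorname{span}\{\phi_1,\dots,\phi_n\}$. Let $\Pi$ be the orthogonal projection of $L^2(D)$ onto this kernel.

The resolvent of a Dirichlet operator on an open set $\omega\subset D$ is regarded as an operator in $L^2(D)$ which annihilates $L^2(D\setminus\omega)$. For such operators we write $T_j\to T$ if, for some $K$, we have $T_j+K\ge1$, $T+K\ge1$ and $(T_j+K)^{-1}\to(T+K)^{-1}$ in the norm of $\mathcal L(L^2(D))$. In that case each eigenvalue converges, and the spectral projections of isolated groups of eigenvalues converge in norm. Moreover, $(T_j+K')^{-1}\to(T+K')^{-1}$ in norm whenever $T+K'$ has a positive first eigenvalue (cf.\ \cite{K}).

We use the following special case of the approximation theorem of Dal Maso and Malusa. For constant $\kappa$, see also \cite{CM}.

\begin{theoremB}[\cite{DM}]
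Let $\kappa\in C(\overline D)$ be positive. There are perforations $\Omega^j$ of $D$ such that, for every $f\in L^2(D)$, the solutions $w_j\in H_0^1(\Omega^j)$ of $-\Delta w_j=f$ converge weakly in $H_0^1(D)$ to the solution $w\in H_0^1(D)$ of $-\Delta w+\kappa w=f$.
\end{theoremB}

The next two lemmas are proved in Appendix A.

\begin{lemma}\label{Lconv}
\emph{(i)} If self-adjoint operators converge strongly in $L^2(D)$ and are uniformly bounded from $L^2(D)$ to $H_0^1(D)$, then they converge in norm.

\emph{(ii)} In the setting of Theorem B, let $q_j$ be real, bounded in $L^\infty(D)$ and convergent to $q_\infty$ in $L^2(D)$. Then the Dirichlet operators $-\Delta+q_j$ on $\Omega^j$ converge to $-\Delta+\kappa+q_\infty$ on $D$.
\end{lemma}

\begin{lemma}\label{Linf}
Let $\Omega\subset D$ be a smooth domain, and let $Q\in L^\infty(\Omega)$ be real with $\|Q_-\|_N\le C_0$. If $w\in H_0^1(\Omega)$ solves $-\Delta w+Qw=f\in L^N(\Omega)$, then
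\[
\|w\|_\infty\le C\big(\|w\|_2+\|f\|_N\big),
\]
where $C$ depends only on $D$ and $C_0$.
\end{lemma}

The following proposition contains all the information on the domains that we shall need. In it, $k$ is a large integer which will later be the value of $c$.

\begin{proposition}\label{Pdom}
There exist $\lam>0$, $a>0$, perforations $\Omega_k$ of $D$ and numbers $0<s_k\to0$ with the following properties for all large $k$. The problem \eqref{log} on $\Omega_k$ has a positive solution $\theta_k$, and the Dirichlet operators
\begin{equation}\label{AkBk}
A_k=-\Delta-\lam+2\theta_k,\qquad B_k=-\Delta-k\theta_k-(\lam-1-k)\qquad\text{on }\Omega_k
\end{equation}
satisfy:
\begin{enumerate}
\item[(i)] $0\le\theta_k\le\lam$, $\theta_k\to\theta$ in $L^{2N}(D)$, and $A_k\ge a$.
\item[(ii)] The first $n$ eigenvalues of $B_k$ are $o(s_k)$, and the others are at least $a$. The spectral projection $\Pi_k$ of the first $n$ eigenvalues converges to $\Pi$ in norm.
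\item[(iii)] The operators $G_k=A_k^{-1}$ and $R_k=(1+s_k^{-1}B_k)^{-1}$ are uniformly bounded from $L^N(D)$ to $L^\infty(D)$. They converge to $G$ and $\Pi$, respectively, in the norm of $\mathcal L(L^N(D),L^{2N}(D))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A problem with a potential.} Choose $0\le\chi\in C_c^\infty(D)$ which vanishes on $\overline P$ and is positive on $\operatorname{supp}\zeta\setminus\overline P$. Then $(1-\theta)+\chi$ vanishes on $\overline P$ and is positive on $D\setminus\overline P$. Define
\begin{equation}\label{vartheta}
\vartheta_k=\theta-k^{-1}V-k^{-1/2}\chi,\qquad \kappa_k=\lam-\vartheta_k+\frac{\Delta\vartheta_k}{\vartheta_k}.
\end{equation}
For large $k$, the function $\vartheta_k$ is positive in $D$ and equals $\theta$ outside a fixed compact subset of $D$. Hence $\Delta\vartheta_k/\vartheta_k\to\Delta\theta/\theta$ uniformly. We fix $\lam>0$ so that $\kappa_k\ge1$ for all large $k$. By construction, $\vartheta_k$ solves
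\begin{equation}\label{logk}
-\Delta\vartheta+\kappa_k\vartheta=\vartheta(\lam-\vartheta)\ \text{ in }D,\qquad\vartheta=0\ \text{ on }\partial D.
\end{equation}
It is the only nontrivial nonnegative solution of this logistic problem (cf.\ \cite{CC}), and the first eigenvalue of $-\Delta+\kappa_k$ is less than $\lam$.

Consider on $D$ the operators
\begin{align*}
\tilde A_k&=-\Delta+\kappa_k-\lam+2\vartheta_k=-\Delta+\frac{\Delta\vartheta_k}{\vartheta_k}+\vartheta_k,\\
\tilde B_k&=-\Delta+\kappa_k-k\vartheta_k-(\lam-1-k)\\
&=-\Delta+V+\Big[\frac{\Delta\vartheta_k}{\vartheta_k}+1-\vartheta_k\Big]+k(1-\theta)+k^{1/2}\chi .
\end{align*}
Clearly $\tilde A_k\to A$. We claim that $\tilde B_k\to B$.

The bracket converges uniformly to a bounded function which vanishes on $\B$, so we may replace it by its limit. The resulting quadratic forms increase with $k$. They stay bounded exactly on those $f\in H_0^1(D)$ which vanish a.e.\ outside $\overline P$. Since $P$ is smooth, these functions make up $H_0^1(P)$, and there the forms coincide with the form of $B$. By the monotone convergence theorem for closed forms \cite{S}, which allows a limit form that is not densely defined, the resolvents converge strongly to that of $B$. Lemma \ref{Lconv}(i) then gives the claim.

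\emph{Step 2. Replacing the potential by holes.} Fix a large $k$, and let $\Omega^j$ be given by Theorem B for $\kappa=\kappa_k$. By Lemma \ref{Lconv}(ii), the first Dirichlet eigenvalue of $\Omega^j$ is less than $\lam$ for large $j$. So $\theta^j=\theta_{\Omega^j}$ exists.

The functions $\theta^j$ lie between $0$ and $\lam$ and are bounded in $H_0^1(D)$. Along a subsequence they converge in $L^2(D)$ to some $\theta^\infty\ge0$. Since the inverse Dirichlet Laplacians converge in norm, $\theta^\infty$ solves \eqref{logk}. The first eigenvalue of $-\Delta+\theta^j$ on $\Omega^j$ equals $\lam$. By Lemma \ref{Lconv}(ii), the same is true of $-\Delta+\kappa_k+\theta^\infty$ on $D$. Hence $\theta^\infty\not\equiv0$, and so $\theta^\infty=\vartheta_k$.

It follows that $\theta^j\to\vartheta_k$ in $L^{2N}(D)$. By Lemma \ref{Lconv}(ii) again, the operators \eqref{AkBk}, formed with $\Omega^j$ and $\theta^j$, converge to $\tilde A_k$ and $\tilde B_k$ as $j\to\infty$.

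Now fix $K$ such that $\tilde A_k+K\ge2$ and $\tilde B_k+K\ge2$ for all large $k$. For each such $k$, let $\Omega_k=\Omega^j$ with $j$ so large that $A_k+K\ge1$, $B_k+K\ge1$,
\begin{equation}\label{close}
\|\theta_k-\vartheta_k\|_{2N}\le1/k,
\end{equation}
and the resolvents of $A_k$ and $B_k$ at $-K$ are within $1/k$ of those of $\tilde A_k$ and $\tilde B_k$. By Step 1,
\begin{equation}\label{ABconv}
A_k\to A,\qquad B_k\to B.
\end{equation}
This proves (i) for some $a>0$.

\emph{Step 3. The choice of $s_k$.} By \eqref{ABconv}, the first $n$ eigenvalues $\beta_{1,k},\dots,\beta_{n,k}$ of $B_k$ tend to $0$, the next one has a positive limit, and $\Pi_k\to\Pi$. Put
\[
s_k=k^{-1}+\max_{i\le n}|\beta_{i,k}|^{1/2}.
\]
Then (ii) holds, after decreasing $a$ if necessary. Consequently $R_k\to\Pi$ in $\mathcal L(L^2(D))$, and also $G_k\to G$ in this space.

The potential of $A_k$ is at least $-\lam$. By \eqref{vartheta}, the potential of $B_k$ satisfies
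\[
k(1-\theta_k)+1-\lam\ \ge\ V+1-\lam-k|\theta_k-\vartheta_k|,
\]
so its negative part is bounded in $L^N$ by \eqref{close}. The function $w=R_kf$ solves $(B_k+s_k)w=s_kf$, and $\|w\|_2\le2\|f\|_2$ for large $k$. Lemma \ref{Linf} now shows that $R_k$ is uniformly bounded from $L^N$ to $L^\infty$, and the same lemma applies to $G_k$. The convergence in (iii) follows from the inequality $\|g\|_{2N}\le\|g\|_2^{1/N}\|g\|_\infty^{1-1/N}$.
\end{proof}

\begin{remark}\label{Rtop}
Let $N\ge3$. Join the holes of $\Omega^j$ to $\partial D$ by pairwise disjoint smooth arcs, and delete thin neighborhoods of these arcs as well, smoothing the junctions. Each hole becomes a dent in the boundary, so the new domain is diffeomorphic to $D$. The arcs have zero capacity. Hence, as the neighborhoods shrink, the inverse Dirichlet Laplacian of the new domain converges to that of $\Omega^j$, and by Lemma \ref{Lconv}(i) it does so in norm. Thus Theorem B also holds with smooth subdomains diffeomorphic to $D$. We use no other property of perforations, so Theorems \ref{T1}--\ref{T3} hold with such domains too.
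\end{remark}

\section{Limit Behavior Near the Semi-trivial State}

We keep the notation of Proposition \ref{Pdom}, and consider \eqref{P} with
\begin{equation}\label{par}
\Omega=\Omega_k,\qquad c=k,\qquad \mu=\lam-1-k+s_k,\qquad b=\frac1{k\gamma},
\end{equation}
where $\gamma>0$ is a parameter. Note that $\mu<0$ for large $k$. We normalize the vanishing component and the deviation of the other component by writing
\begin{equation}\label{norm}
u=\theta_k-\frac{s_k}{k}H,\qquad v=\gamma s_kW,\qquad \tau=s_kt .
\end{equation}
Then $bv=s_kW/k$, and \eqref{P} becomes
\begin{equation}\label{slow}
\begin{cases}
s_kH_\tau=-A_kH+\theta_kW+\dfrac{s_k}{k}H(H-W),\\[2mm]
W_\tau=-s_k^{-1}B_kW+W(1-H-\gamma W).
\end{cases}
\end{equation}
Unlike \eqref{par}, this system makes sense for all complex $\gamma$. Set
\[
M(\gamma)=M+\gamma\diag(d_1,\dots,d_n),
\]
with $M$ and $d_i$ as in \eqref{Md}.

\begin{proposition}\label{Pred}
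Let $\gamma_0\ge0$. Let $y$ be a saturated equilibrium of \eqref{LV} with matrix $M(\gamma_0)$, and assume that its Jacobian $J$ is invertible. Then, for large $k$ and for $\gamma$ in a fixed complex disc centered at $\gamma_0$, the system \eqref{slow} has a steady state $z_k(\gamma)$ which is holomorphic in $\gamma$ and real for real $\gamma$. Let $\cM_k(\gamma)$ be the linearization of \eqref{slow} at this state. For every sequence $0<\gamma_k\to\gamma_0$ the following hold.
\begin{enumerate}
\item[(i)] If $z_k(\gamma_k)=(H_k,W_k)$, then $W_k\to\sum_iy_i\phi_i$ in $L^{2N}(D)$. For large $k$, the formulas \eqref{norm} define a coexistence state of \eqref{E}.
\item[(ii)] The operator $\cM_k(\gamma_k)$ has $n$ eigenvalues, counted with algebraic multiplicity, which converge to those of $J$. For large $k$, all its other eigenvalues have negative real part.
\end{enumerate}
Moreover, let $\sigma(\gamma_0)$ be a simple eigenvalue of $J$, and let $\sigma(\gamma)$ be its continuation along the branch of equilibria through $y$. Then:
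\begin{enumerate}
\item[(iii)] On a smaller fixed disc, $\cM_k(\gamma)$ has for large $k$ a simple eigenvalue $\sigma_k(\gamma)$ which is holomorphic in $\gamma$, and $\sigma_k\to\sigma$ uniformly on that disc.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the complex spaces $X=L^{2N}(D)^2$ and $Y=L^N(D)^2$. The steady states $z=(H,W)$ of \eqref{slow} are the solutions of
\begin{equation}\label{fix}
z=\cR_k\cF_k(\gamma,z),
\end{equation}
where $\cR_k=\diag(G_k,R_k)$ and
\[
\cF_k(\gamma,z)=\Big(\theta_kW+\frac{s_k}{k}H(H-W),\ W(2-H-\gamma W)\Big).
\]
By Proposition \ref{Pdom}, $\cR_k\to\cR=\diag(G,\Pi)$ in $\mathcal L(Y,X)$. By H\"older's inequality, the polynomial maps $\cF_k:\mathbb C\times X\to Y$ converge together with their derivatives, uniformly on bounded sets, to
\[
\cF(\gamma,z)=\big(\theta W,\ W(2-H-\gamma W)\big).
\]

\emph{Step 1. The solvability conditions.} Define $\iota:\mathbb C^n\to X$ and $\pi:X\to\mathbb C^n$ by
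\[
\iota\xi=\Big(\sum_j\xi_jG\phi_j,\ \sum_j\xi_j\phi_j\Big),\qquad \big(\pi(h,w)\big)_i=\frac{\int w\phi_i}{\int\phi_i^2}.
\]
The $\phi_i$ have disjoint supports, so $\pi\iota$ is the identity. Since $\theta=1$ on $P$, every solution of the limit equation $z=\cR\cF(\gamma,z)$ has the form $z=\iota\xi$. Pairing the second equation with $\phi_i$, we find that $\iota\xi$ is a solution if and only if
\[
\xi_i=\xi_i\Big(2-\sum_jM_{ij}\xi_j-\gamma d_i\xi_i\Big),\qquad i=1,\dots,n.
\]
This says exactly that $\xi$ is an equilibrium of \eqref{LV} with matrix $M(\gamma)$. In particular, $z_0=\iota y=(H_0,W_0)$ is a solution for $\gamma=\gamma_0$.

Let $T=I-\cR D_z\cF(\gamma_0,z_0)$ and $\cD=\diag(0,1)$. For $f\in X$, consider the equation $T(h,w)=-\cR\cD f$. Its second component forces $w\in\ker B$, and its first component gives $h=Gw$. So $(h,w)=\iota\xi$ for some $\xi$. Pairing with the $\phi_i$ as before turns the equation into $J\xi=\pi f$.

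Taking $f=0$ shows that $T$ is injective. Since $T$ is a compact perturbation of the identity, it is invertible. We have also shown that
\begin{equation}\label{Klim}
\cK(\gamma_0):=-T^{-1}\cR\cD=\iota J^{-1}\pi .
\end{equation}
Hence the nonzero eigenvalues of $\cK(\gamma_0)$, with their algebraic multiplicities, are those of $J^{-1}$. The same computation applies along the branch $y(\gamma)$ of equilibria through $y$, and defines $\cK(\gamma)$ for $\gamma$ near $\gamma_0$.

\emph{Step 2. Existence.} For large $k$ and for $\gamma$ in a small fixed disc, the map
\[
z\mapsto z-T^{-1}\big(z-\cR_k\cF_k(\gamma,z)\big)
\]
is a uniform contraction of a small fixed closed ball of $X$ centered at $z_0$. Its fixed point $z_k(\gamma)$ solves \eqref{fix}, is holomorphic in $\gamma$, and is real for real $\gamma$. It converges to $\iota y(\gamma)$ in $X$, uniformly on the disc. By \eqref{fix} and Proposition \ref{Pdom}(iii),
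\begin{equation}\label{bdd}
\|z_k(\gamma)\|_\infty\le C.
\end{equation}
Elliptic regularity shows that $z_k(\gamma)$ is smooth on $\overline{\Omega_k}$. In particular, the convergence in (i) holds.

\emph{Step 3. Positivity.} Let $(u_k,v_k)$ correspond to $(H_k,W_k)$ through \eqref{norm}. By \eqref{bdd}, both $u_k-\theta_k$ and $bv_k$ tend to zero uniformly. On the set where $u_k<0$, the functions $\theta_k$ and $u_k$ are therefore uniformly $o(1)$. Testing the equation
\[
A_ku_k=(2\theta_k-u_k-bv_k)u_k
\]
with $(u_k)_-$ gives $a\|(u_k)_-\|_2^2\le o(1)\|(u_k)_-\|_2^2$. Thus $u_k\ge0$ for large $k$.

For the predator we normalize once more. Suppose that $(W_k)_-\not\equiv0$ along a subsequence, and put $\omega_k=(W_k)_-/\|(W_k)_-\|_2$. Write $B_k[\cdot]$ for the quadratic form of $B_k$. Testing the steady equation for $W_k$ with $(W_k)_-$ yields
\begin{equation}\label{omega}
s_k^{-1}B_k[\omega_k]=\int(1-H_k-\gamma_kW_k)\,\omega_k^2 .
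\end{equation}
The right side is bounded. By Proposition \ref{Pdom}(ii), the left side is at least
\[
a\,s_k^{-1}\|(I-\Pi_k)\omega_k\|_2^2-o(1).
\]
Hence $(I-\Pi_k)\omega_k\to0$. Along a further subsequence, $\omega_k$ converges in $L^2(D)$ to some $\omega=\sum_i\xi_i\phi_i$ with $\xi_i\ge0$ and $\|\omega\|_2=1$.

Since $\omega_k(W_k)_+=0$ and $(W_k)_+\to W_0$, we get $\omega W_0=0$. Thus $\xi_i=0$ whenever $y_i>0$. Passing to the limit in \eqref{omega} with the help of \eqref{bdd}, we obtain
\[
0\le\int(1-H_0-\gamma_0W_0)\,\omega^2=\sum_{i:\,y_i=0}\xi_i^2\,\|\phi_i\|_2^2\,\Big(1-\big(M(\gamma_0)y\big)_i\Big).
\]
The last sum is negative because $y$ is saturated and $\omega\ne0$. This contradiction shows that $W_k\ge0$ for large $k$.

Neither $u_k$ nor $W_k$ vanishes identically, since their limits $\theta$ and $W_0$ do not. As $\Omega_k$ is connected, the strong maximum principle gives $u_k>0$ and $v_k>0$. This completes the proof of (i).

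\emph{Step 4. The spectrum.} Let $\cD_k=\diag(s_k,1)$ and $T_k(\gamma)=I-\cR_kD_z\cF_k(\gamma,z_k(\gamma))$. After shrinking the disc, $T_k(\gamma)$ is invertible for large $k$. The equation $\cM_k(\gamma)\eta=f$ is equivalent to $T_k(\gamma)\eta=-\cR_k\cD_kf$. Therefore
\[
\cK_k(\gamma):=-T_k(\gamma)^{-1}\cR_k\cD_k
\]
is the inverse of $\cM_k(\gamma)$, extended by zero to functions supported outside $\Omega_k$. The compact operators $\cK_k(\gamma)$ are holomorphic in $\gamma$ and converge to $\cK(\gamma)$ in $\mathcal L(X)$, uniformly on the disc.

We now use \eqref{Klim} and the stability of isolated eigenvalues under perturbations that are small in norm \cite{K}. The Riesz projection around $1/\sigma(\gamma_0)$ has rank one, is holomorphic in $\gamma$, and converges uniformly; this gives (iii). Also, for every fixed $C_1$ larger than the spectral radius of $J$ and for large $k$, the operator $\cM_k(\gamma_k)$ has exactly $n$ eigenvalues of modulus at most $C_1$, and they converge to those of $J$.

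To finish the proof of (ii), it suffices to bound the eigenvalues $\sigma$ with $\re\sigma\ge0$ uniformly in $k$. A corresponding eigenfunction $(h,w)$ satisfies
\begin{align*}
\sigma s_kh+A_kh&=\theta_kw+\frac{s_k}{k}\big((2H_k-W_k)h-H_kw\big),\\
\sigma w+s_k^{-1}B_kw&=(1-H_k-2\gamma_kW_k)w-W_kh .
\end{align*}
Multiply the first equation by $\bar h$, integrate, and take real parts. Since $A_k\ge a$ and \eqref{bdd} holds, we get $\|h\|_2\le C\|w\|_2$ for large $k$. In particular $w\ne0$. The second equation then gives
\[
\big|\,\sigma\|w\|_2^2+s_k^{-1}B_k[w]\,\big|\le C\|w\|_2^2 .
\]
The number $s_k^{-1}B_k[w]$ is real and at least $-\|w\|_2^2$. Hence $|\operatorname{Im}\sigma|\le C$ and $0\le\re\sigma\le C+1$, as required.
\end{proof}

By \eqref{norm}, the linearization of \eqref{P} at the coexistence state just constructed is similar to $s_k\cM_k$. The two operators therefore have the same index, and one is hyperbolic exactly when the other is.

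\subsection{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $y$ be a saturated hyperbolic equilibrium for $M^0$, and let $I=\{i:y_i>0\}$. Its Jacobian is block triangular. One diagonal block is $-(y_iM^0_{ij})_{i,j\in I}$, and the other is the diagonal matrix with entries $1-(M^0y)_i$, $i\notin I$. Hence $(M^0_{ij})_{i,j\in I}$ is invertible. It follows that every matrix close to $M^0$ has a saturated hyperbolic equilibrium near $y$, with the same support and the same index.

By Proposition \ref{Pprof}, we can thus choose a system of profiles whose matrix $M$ has $L$ distinct saturated hyperbolic equilibria, with the indices of $y^1,\dots,y^L$. Take $\lam$, $\Omega_k$ and $s_k$ from Proposition \ref{Pdom}. Apply Proposition \ref{Pred} to each of these equilibria with $\gamma_0=0$ and $\gamma_k=1/(bk)$. Then the value of $b$ in \eqref{par} is the prescribed one.

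For large $k$ we obtain $L$ coexistence states of one and the same system \eqref{E}. They are distinct by part (i) of Proposition \ref{Pred}. They are hyperbolic and have the required indices by part (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $M^0_{ii}=1$, and $M^0_{ij}=2$ for $i\ne j$. For a set $I\subset\{1,\dots,n\}$ with $m\ge1$ elements, put $y_i=1/(2m-1)$ for $i\in I$ and $y_i=0$ otherwise. Then $(M^0y)_i=1$ for $i\in I$, while $(M^0y)_i=2m/(2m-1)>1$ for $i\notin I$. So $y$ is a saturated equilibrium.

The eigenvalues of its Jacobian are $-1$ with multiplicity one, $1/(2m-1)$ with multiplicity $m-1$, and $-1/(2m-1)$ with multiplicity $n-m$. Thus $y$ is hyperbolic of index $m-1$. It remains to apply Theorem \ref{T2} to these $2^n-1$ equilibria.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Take $n=3$ and
\[
M^0=\begin{pmatrix}1&5&1\\1&1&5\\5&1&1\end{pmatrix}.
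\]
For $1\le\eta\le3$, the system \eqref{LV} with matrix $M^0+\eta I$ has the positive equilibrium $(7+\eta)^{-1}(1,1,1)$. The eigenvalues of its Jacobian are
\[
-1\qquad\text{and}\qquad\frac{2-\eta\pm2\sqrt3\,i}{7+\eta}.
\]
They are simple, and the complex pair crosses the imaginary axis transversally at $\eta=2$. These properties survive small $C^1$ perturbations of the family of matrices.

Choose a system of profiles by Proposition \ref{Pprof} with $\delta$ small, so that
\[
M(\eta/d)=M+\eta\diag(d_1/d,\,d_2/d,\,d_3/d)
\]
is such a perturbation. We obtain $\gamma_0>0$ and a branch of positive equilibria for $M(\gamma)$, with one negative eigenvalue and a simple pair $\sigma(\gamma),\overline{\sigma(\gamma)}$ for real $\gamma$ near $\gamma_0$, such that
\[
\re\sigma(\gamma_0)=0,\qquad\operatorname{Im}\sigma(\gamma_0)\ne0,\qquad\re\sigma'(\gamma_0)<0 .
\]
By Proposition \ref{Pred}(iii) and Cauchy's estimates, $\sigma_k\to\sigma$ in $C^1$ near $\gamma_0$. Hence there are real $\gamma_k\to\gamma_0$ with
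\[
\re\sigma_k(\gamma_k)=0,\qquad\operatorname{Im}\sigma_k(\gamma_k)\ne0,\qquad\re\sigma_k'(\gamma_k)<0
\]
for large $k$. By Proposition \ref{Pred}(i) and (ii), $z_k(\gamma_k)$ corresponds to a coexistence state, and $\cM_k(\gamma_k)$ has no imaginary eigenvalues other than $\sigma_k(\gamma_k)$ and its conjugate.

Fix such a $k$. In \eqref{par}, only $b=1/(k\gamma)$ depends on $\gamma$. We view \eqref{P} as a semilinear equation in $L^p(\Omega_k)^2$ with $p>N$, using a fractional power space that embeds in $C^1(\overline{\Omega_k})^2$. We have a smooth branch of steady states along which a simple pair of nonzero eigenvalues crosses the imaginary axis with nonzero speed, and there is no other spectrum on that axis at the crossing.

These are the hypotheses of the Hopf bifurcation theorem of Crandall and Rabinowitz \cite{CR}. It yields non-stationary periodic solutions, with $b$ arbitrarily close to $1/(k\gamma_k)$, which are arbitrarily close to the coexistence state in $C^1(\overline{\Omega_k})^2$, uniformly in time. By Hopf's boundary lemma, both components of the coexistence state have negative outer normal derivative. The periodic solutions close to it are therefore positive in $\Omega_k$.
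\end{proof}

\appendix

\section{Proofs of Lemmas \ref{Lconv} and \ref{Linf}}

\begin{proof}[\bf Proof of Lemma \ref{Lconv}]
(i) Let $S_j\to S$ strongly. The limit $S$ is also bounded from $L^2(D)$ to $H_0^1(D)$, so it is compact in $L^2(D)$. Suppose that $f_j\rightharpoonup f$ weakly in $L^2(D)$. By self-adjointness, $S_jf_j\rightharpoonup Sf$, and by Rellich's theorem this convergence is strong. Also $Sf_j\to Sf$. Hence $(S_j-S)f_j\to0$ along every weakly convergent sequence, which implies $\|S_j-S\|\to0$.

(ii) Let $S_j$ be the inverse Dirichlet Laplacian of $\Omega^j$, and let $S=(-\Delta+\kappa)^{-1}$. By Theorem B and (i), $S_j\to S$ in norm. Fix $K\ge1+\sup_j\|q_j\|_\infty$. Multiplication by $q_j$ converges strongly to multiplication by $q_\infty$, and $S$ is compact. Therefore $(q_j+K)S_j\to(q_\infty+K)S$ in norm, and the adjoints converge in norm as well.

The operator $I+S(q_\infty+K)$ is invertible, because it is an injective compact perturbation of the identity. Consequently the resolvent on $\Omega^j$,
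\[
(-\Delta+q_j+K)^{-1}=\big(I+S_j(q_j+K)\big)^{-1}S_j,
\]
converges in norm to $\big(I+S(q_\infty+K)\big)^{-1}S=(-\Delta+\kappa+q_\infty+K)^{-1}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{Linf}]
We may assume that $w$ and $f$ are real. Elliptic regularity shows that $w$ is bounded. By Kato's inequality, $-\Delta|w|\le Q_-|w|+|f|$ in $\Omega$. The maximum principle then gives
\[
|w|\le S_D\big(Q_-|w|+|f|\big),
\]
where $S_D$ is the inverse Dirichlet Laplacian of $D$. Since $3N/4>N/2$, the operator $S_D$ is bounded from $L^{3N/4}(D)$ to $L^\infty(D)$. By H\"older's inequality,
\[
\|w\|_\infty\le C\big(C_0\|w\|_{3N}+\|f\|_N\big),\qquad \|w\|_{3N}\le\|w\|_2^{\frac{2}{3N}}\|w\|_\infty^{1-\frac{2}{3N}} .
\]
The conclusion follows from Young's inequality.
\end{proof}

\end{document}
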